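\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hu}{\hat{u}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Bl}{\operatorname{Bl}}
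\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title{Mirror Symmetry for Toric Manifolds at Every Chromatic Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mirror theorem for the genus-zero Gromov--Witten invariants of
projective toric manifolds in elliptic cohomology and in Morava $E$-theory.
The invariants are defined by the Hopkins--Kuhn--Ravenel character formula,
so they see the automorphisms of stable maps. The theorem determines all of
them, with no positivity assumption on $c_1$. We deduce a GKZ-style
description of the quantum module, identify its spectrum at every torsion
point with a set of Bethe roots, and prove that the invariants in Morava
$E$-theory are integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coates, Corti, Iritani and Tseng \cite{CCIT:Hodge} identified the big
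equivariant quantum $D$-module of a toric stack with the Gauss--Manin system
of its Landau--Ginzburg mirror. Their starting point is the mirror theorem
\cite{Givental:toric,CCIT:mirror}, which places a hypergeometric series on
the Givental cone. Ordinary cohomology is attached to the additive group.
The subject of this paper is what happens for the other one-dimensional groups.

Gromov--Witten invariants can be given values in any complex-oriented theory.
If they are defined by the Riemann--Roch formula for manifolds, the result
is ordinary Gromov--Witten theory up to a symplectic transformation
\cite{CG:cobordism}. But moduli spaces of stable maps are stacks, and the
Riemann--Roch formula for stacks has more terms. In $K$-theory they are
indexed by automorphisms, and the toric mirror theorem is due to Givental
\cite{Givental:PE}. In a theory of height $h$ they are indexed by $h$-tuples
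of commuting automorphisms \cite{HKR}. We prove the mirror theorem for all
$h$ at once.

Here is the construction. Let $G$ be $\C$, $\C^\times$, an elliptic curve,
or a $p$-adic formal group of finite height, and let $\theta$ be a
co-ordinate on $G$. Each finite subgroup $H\subset G$ gives a new group $G/H$
with co-ordinate $\theta_H(z)=\prod_{a\in H}\theta(z+a)$. Let $X$ be a smooth
projective toric variety with toric divisor classes $u_1,\dots,u_m$. Given a
function $\tau_H$ on $(G/H)^m\times G/H$ for each $H$, set
\begin{equation}\label{eq:I}
I(\tau)=\sum_{d}Q^d\,
\prod_{i=1}^m\frac{\prod_{k\le 0}\theta(u_i+kz)}{\prod_{k\le d_i}\theta(u_i+kz)}\;
\exp\Bigl(\sum_{H}\frac{\tau_H(u+dz,z)}{|H|\,\theta_H(z)}\Bigr).
\end{equation}
On the other side, the $G$-valued invariants of $X$ are collected in a
$J$-function $J(t)$. Its argument is a family $t=(t_H)$, where $t_H$ is
inserted at an orbit of $|H|$ marked points permuted by automorphisms.
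Invariants with labelled marked points are obtained by putting $t_H=0$ for
$H\ne0$.

\begin{theorem}[see Theorem \ref{thm:mirror}]
We have $I(\tau)=J(t)$, where the mirror map $\tau\mapsto t$ is given by a
residue formula. Every $t$ arises in this way. Hence \eqref{eq:I} determines
all genus-zero $G$-valued descendant invariants of $X$.
\end{theorem}

The derivatives of $J(t)$ with respect to $t_0$ span a module $\cT$ over
functions of $z\in G$. It plays the role of the quantum $D$-module.

\begin{theorem}[see Theorem \ref{thm:module}]
The module $\cT$ is free of rank $\dim H^*(X)$. It is generated under the
natural operators by $I(\tau)$, which satisfies a GKZ-style system. For
$\tau=0$, the spectrum of $\cT$ at $z=0$ is given by the Bethe equations
\[
\prod_{i=1}^m\theta(p_i)^{d_i}=Q^d,\qquad d\in H_2(X,\Z),
\]
and general $\tau$ deforms these equations explicitly. At a torsion point
$z=\zeta$ the spectrum is given by the Bethe equations of the isogenous
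group $G/\langle\zeta\rangle$.
\end{theorem}

The character formula has denominators coming from orders of groups, from
Todd classes, and from values of $\theta$ at torsion points. The mirror
theorem shows that they cancel.

\begin{theorem}[see Theorem \ref{thm:integral}]
Let $E$ be Morava $E$-theory of any height at any prime, with Ando's
orientation, and let $T$ be the torus of $X$. The equivariant genus-zero
descendant invariants of $X$ lie in $E^0(BT)$.
\end{theorem}

The main difficulty is that $J(t)$ has poles of unbounded order at the
torsion points of $G$. They come from the stacks
$[\overline{\cM}_{0,1+n}/S_n]$. We control them by blowing down the
Fulton--MacPherson spaces of the line one stage at a time
(Proposition \ref{pro:point}). This shows that $\log J$ has only simple poles
at torsion points, and that the residue at $\zeta$ is governed by the theory
for $G/\langle\zeta\rangle$.

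\begin{remark}
We indicate what is taken from earlier work.

(1) For $G=\C^\times$ the mirror theorem is Givental's \cite{Givental:PE}.
We follow his plan: allow marked points to be permuted, reduce to a point
target by localization, and reach all inputs by exponential operators.
The first such pole-by-pole description of quantum $K$-theory is due to
Givental--Tonita \cite{GT}. See \cite{GW,ZZ} for $K$-theoretic results on
more general quotients. We know of no earlier mirror theorem at height
$h\ge2$.

(2) Orbifold genera as sums over commuting tuples were studied by
Borisov--Libgober \cite{BL}, Ando--French \cite{AF} and Ganter \cite{Ganter}.
The exponential in \eqref{eq:I} is a form of Ganter's formula for symmetric
powers in terms of Hecke operators.

(3) For $G=\C^\times$, the admissible families of \S\ref{sec:GW} are close to
the admissible series of Kontsevich--Soibelman \cite{KS}, whose behaviour at
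roots of unity is analysed in \cite{GSWZ}. The first step in
Proposition \ref{pro:I} is an argument of the kind used in \cite{CG:QRR,KS}.

(4) Rational, trigonometric and elliptic Bethe equations appear in the work
of Nekrasov--Shatashvili \cite{NS}. Our statement at torsion points is an
analogue of the description of $p$-curvature by quantum Adams operations
\cite{BaiLee}.
\end{remark}

\begin{remark}
Our results have the following limits. We treat toric manifolds, not toric
stacks. We do not address the identification of the Betti integral
structure, which \cite{CCIT:Hodge} leaves open. We take the character formula
as the definition of the invariants. We expect them to agree with the
symplectic invariants of Abouzaid--McLean--Smith \cite{AMS}, but we do not
prove this.
\end{remark}

\section{Toric manifolds and $G$-valued integrals}

\subsection{Groups with a co-ordinate}
Let $G$ be one of the following divisible analytic groups over a field $\K$.
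Either $\K=\C$ and $G$ is $\C$, $\C^\times$ or an elliptic curve, or
$\K=\C_p$ and $G$ is the open unit disc with a formal group law of finite
height over $\cO_{\C_p}$. We write $G$ additively. We fix a basis of its Lie
algebra, which we also use for all quotients $G/H$ by finite subgroups.
This gives a meaning to Taylor series $f(a+x)$ and to residues.

A \emph{co-ordinate} is a meromorphic function $\theta$ on $G$ which has a
simple zero at $0$ and has no zero or pole at any other torsion point.
Examples are $z$ on $\C$, the function $1-e^{-z}$ on $\C^\times$, and the
parameter of a formal group law. On an elliptic curve with odd theta function
$\vartheta$ one can take
$\vartheta(z)\vartheta(z+v+w)/\vartheta(z+v)\vartheta(z+w)$ for very general
$v,w$. If $H\subset G$ is finite, then
$\theta_H(z)=\prod_{a\in H}\theta(z+a)$ is a co-ordinate on $G/H$.
There are finitely many $H$ of each order.

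\subsection{Toric data}
Let $X$ be a smooth projective toric variety with torus
$T=N\otimes\C^\times$ and primitive ray generators $b_1,\dots,b_m\in N$.
We have $\LL=H_2(X,\Z)=\{d\in\Z^m:\sum d_ib_i=0\}$. Let $\LL_+$ be the monoid
of effective classes. We identify a maximal cone $\sigma$ with its set of
rays and with the corresponding fixed point. The numbers $d_i$,
$i\notin\sigma$, are co-ordinates on $\LL$, and $d\in\LL_+$ if they are all
non-negative.

The equivariant parameter is a very general point $\lambda\in N\otimes G$.
Let $\Gamma\subset G$ consist of the elements having a positive multiple in
the subgroup generated by the components of $\lambda$. It contains all
torsion points. ``Very general'' means that the components of $\lambda$ are
independent over $\Z$ and that $\theta$ has no zero or pole on
$\Gamma\setminus\{0\}$. Define $u(\sigma)\in\Gamma^m$ by
\[
\sum_i b_i\otimes u_i(\sigma)=\lambda,\qquad u_i(\sigma)=0\quad(i\notin\sigma).
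\]
The $u_i(\sigma)$ with $i\in\sigma$ are the tangent weights at $\sigma$.

Let $\cK$ be the ring of meromorphic functions on $G$ with finitely many
poles in $\Gamma$, and let $\cO\subset\cK$ consist of those with none.
For $f\in\cK$ set
\begin{equation}\label{eq:polar}
[f]_-(z)=\theta'(0)\sum_{a\in\Gamma}\Res_{w=a}\frac{f(w)\,dw}{\theta(z-w)},
\qquad [f]_+=f-[f]_-.
\end{equation}
The operator $[\,\cdot\,]_-$ kills $\cO$ and fixes all derivatives of the
functions $1/\theta(z-a)$, $a\in\Gamma$. Hence $[\,\cdot\,]_+$ is a
projection onto $\cO$. Let $\cA$ be the ring of meromorphic functions
$\varphi(u,z)$ on $G^m\times G$ which are regular on $\Gamma^m\times\Gamma$.
We write $\cO_H$, $\cK_H$, $\cA_H$ for the corresponding rings for $G/H$.

Our ground ring is $R=\K[\![\LL_+]\!][\![y]\!]$. It is graded by giving $Q^d$
the degree of $d$ with respect to an ample divisor. The auxiliary variables
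$y$ have positive degrees, with finitely many in each degree. The symbol
$\hot$ denotes the tensor product completed with respect to degree.

\subsection{Integrals}
Let $\hG$ be the pro-diagonalizable complex group whose character group is
the abstract group $G$. A point of $N\otimes G$ is a homomorphism $\hG\to T$.
A homomorphism from $\hG$ to a finite group amounts to one element if
$G=\C^\times$, to a commuting pair if $G$ is elliptic, and to a commuting
$h$-tuple of elements of $p$-power order if $G$ is a formal group of height
$h$. The open subgroups of finite index in $\hG$ are the groups
$\widehat{G/H}$, and the index is $|H|$.

Let $\cM$ be a Deligne--Mumford stack with a $T$-action and an equivariant
perfect obstruction theory. Let $\cM^\lambda$ be the stack of homotopy fixed
points of $\hG$ acting through $\lambda$. A point of $\cM^\lambda$ is a point
of $\cM$ together with a lift of $\lambda$ to its stabilizer in $[\cM/T]$.
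Equivariant bundles on $\cM$ split over $\cM^\lambda$ into eigenbundles with
weights in $G$. The weight zero part of the obstruction theory gives a
virtual class on $\cM^\lambda$, as in \cite{GP}.

If a line bundle $\psi$ has weight $a$ and first Chern class $x$, we write
$f(\psi)$ for $f(a+x)$. For a bundle $V$ with weights $a_j$ and Chern roots
$x_j$, put
\[
\Td(V)=\prod_{a_j=0}\frac{x_j}{\theta(x_j)}
\prod_{a_j\neq0}\frac{1}{\theta(a_j+x_j)},
\]
and extend this multiplicatively to virtual bundles. When $\cM^\lambda$ is
proper and $\alpha$ is a cohomology class on it, define
\begin{equation}\label{eq:chi}
\chi(\cM;\alpha)=\int_{[\cM^\lambda]^{\rm vir}}\alpha\,\Td(T^{\rm vir}\cM).
\end{equation}
For $G=\C^\times$ this is the Lefschetz--Kawasaki formula. For a formal group
it is the character formula of \cite{AF,Ganter}.

\begin{lemma}\label{lem:regular}
Let $\cM$ be proper, and let $\alpha$ be obtained by applying meromorphic
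functions which are regular at torsion points to equivariant line bundles.
Then $\chi(\cM;\alpha)$, as a meromorphic function of $\lambda$, is regular
at every torsion point $\lambda_0$. Its Taylor series there is the integral
\eqref{eq:chi} over $\cM^{\lambda_0}$, taken in $T$-equivariant cohomology.
\end{lemma}

\begin{proof}
The stabilizer in $[\cM/T]$ of a $T$-fixed point is an extension of $T$ by a
finite group. Its identity component is a central torus with the same Lie
algebra as $T$. For small generic $\eta$, adding $\eta$ therefore gives a
bijection between lifts of $\lambda_0$ and lifts of $\lambda_0+\eta$. Thus
$\cM^{\lambda_0+\eta}$ is the $T$-fixed locus of $\cM^{\lambda_0}$. The
virtual localization formula \cite{GP} divides the factor $x/\theta(x)$ of
each moving Chern root by $x$, and this gives \eqref{eq:chi} at
$\lambda_0+\eta$.
\end{proof}

In particular, non-equivariant invariants are obtained by letting
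$\lambda\to0$. The next lemma explains why isogenies appear.

\begin{lemma}\label{lem:orbit}
Suppose that $\hG$ permutes transitively the factors of a product of copies
of $\cM$, and that a factor has stabilizer $\widehat{G/H}$. Then the
$\hG$-fixed stack of the product is the $\widehat{G/H}$-fixed stack of one
factor. The Todd class of the product for $\theta$ is the Todd class of that
factor for $\theta_H$. The $\hG$-set of factors has $|H|$ automorphisms.
\end{lemma}

\begin{proof}
The product is coinduced from one factor, which gives the first statement.
Its tangent bundle is an induced representation. So a Chern root $x$ of
weight $a+H\in G/H$ gives one root $x$ of each weight in the coset $a+H$.
These contribute $1/\theta_H(a+x)$ if $a\notin H$, and $x/\theta_H(x)$ if
$a\in H$. Finally, the set of factors is a torsor under the character group
of $H$.
\end{proof}

\section{$G$-valued Gromov--Witten theory}\label{sec:GW}

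\subsection{The $J$-function}
An \emph{input} is a family $t=(t_{H,\sigma})$ with
$t_{H,\sigma}\in\cO_H\hot R_{\ge|H|}$. Let $X_{0,1+n,d}$ be the stack of
genus-zero stable maps with marked points $0,1,\dots,n$ and cotangent lines
$\psi_i$. On a component of $[X_{0,1+n,d}/S_n]^\lambda$, the group $\hG$
permutes the last $n$ points. To an orbit with stabilizer $\widehat{G/H}$
which maps to $\sigma$ we attach the class $t_{H,\sigma}(\psi_i)$, where $i$
is any point of the orbit. Let $t^{(n)}$ be the product of these classes over
all orbits. Define $J_\sigma\in\cK\hot R$ by
\begin{equation}\label{eq:J}
\theta(z)J_\sigma(z)=\theta(z)+t_{0,\sigma}(-z)
+\prod_{i\in\sigma}\theta(u_i(\sigma))\sum_{n,d}Q^d\,
\chi\Bigl([X_{0,1+n,d}/S_n];
\frac{\mathbf 1_{\ev_0=\sigma}\;t^{(n)}}{\theta(z-\psi_0)}\Bigr).
\end{equation}
The last term is fixed by $[\,\cdot\,]_-$, so
\begin{equation}\label{eq:input}
t_{0,\sigma}(-z)=[\theta J_\sigma]_+-\theta.
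\end{equation}
Invariants with an insertion $f(\psi_0)$ are recovered by multiplying
\eqref{eq:J} by $\theta'(0)f(z)$ and summing the residues over $\Gamma$.

Every construction for $G$ has a \emph{version at $H$}. In it we replace
$(G,\theta)$ by $(G/H,\theta_H)$, replace $Q^d$ by $Q^{|H|d}$, and use the
members of a family indexed by subgroups $H'\supset H$. Thus we obtain series
$J_{H,\sigma}$, and $J(t)$ denotes the whole family. Statements proved for
$H=0$ apply to every $H$.

\subsection{The point}
\begin{definition}
A family of series $f_H\in1+\cK_H\hot R_{\ge|H|}$ is \emph{admissible} if the
following holds for each $H$ and each torsion point $\zeta\in G/H$. The
series $\log f_H$ has at most a simple pole at $\zeta$, and
\[
\Res_{z=\zeta}\log f_H=\frac1{r}\Res_{z=0}\log f_{H+\langle\zeta\rangle},
\]
where $r$ is the order of $\zeta$.
\end{definition}

\begin{example}\label{ex:exp}
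If the series $c_H\in\cK_H\hot R_{\ge|H|}$ are regular at torsion points, then
\[
f_H=\exp\Bigl(\sum_{H'\supset H}\frac{c_{H'}(-z)}{[H':H]\,\theta_{H'}(z)}\Bigr)
\]
is admissible. Indeed, $\theta_{H'}$ vanishes at $\zeta$ exactly when
$H'\supset H+\langle\zeta\rangle$. In that case
$[H':H]=r\,[H':H+\langle\zeta\rangle]$, and both $c_{H'}$ and $\theta_{H'}$
are invariant under translation by $\zeta$.
\end{example}

When $X$ is a point, all weights in \eqref{eq:J} are torsion. Its
$J$-function $J^{\pt}(\ell)$ is therefore defined for any family
$\ell_H\in\cK_H\hot R_{\ge|H|}$ which is regular at torsion points.

\begin{proposition}\label{pro:point}
The family $J^{\pt}(\ell)$ is admissible.
\end{proposition}

\begin{proof}
We show that it has the form in Example \ref{ex:exp}. Let $\C^\times$ act on
$\A^1$ by scaling, with very general equivariant parameter $z\in G$. Let
$\A^1[n]$ be the Fulton--MacPherson space \cite{FM}. It parametrizes $n$
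distinct points on $\A^1$ with trees of rational curves attached. For $n\ge2$
its $\C^\times$-fixed locus is $\overline{\cM}_{0,1+n}$, and consists of the
trees attached at the origin. The two normal directions move the node and
smooth it, and they contribute $1/\theta(z)\theta(z-\psi_0)$. Hence
\begin{equation}\label{eq:FM}
J^{\pt}(\ell)=\sum_{n\ge0}\chi\bigl([\A^1[n]/S_n];\ell^{(n)}\bigr).
\end{equation}

We interpolate between $\A^1[n]$ and $\A^n$. Give the $n$ points positive
integer masses. Let $Y_k$ be obtained from $\A^n$ by blowing up the diagonals
$\Delta_S$, $|S|\ge2$, of total mass at least $k$, in order of decreasing
mass. Then $Y_2=\A^1[n]$, and $Y_k=\A^n$ when $k$ exceeds the total mass. We
use the following standard facts \cite{Hassett,Li}. Call $S$ a
\emph{cluster} if $|S|\ge2$ and $S$ has mass exactly $k$.
\begin{itemize}
\item The map $\pi\colon Y_k\to Y_{k+1}$ is the fibre product of the blow-ups
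of $Y_{k+1}$ along the loci $Z_S$ where the points of a cluster $S$ coincide.
\item Distinct overlapping clusters give disjoint loci, and pairwise disjoint
clusters give transverse loci. The intersection of the latter is the space
$Y_{k+1}$ in which each of these clusters is replaced by one point of mass $k$.
\item The normal bundle of $Z_S$ is $V_S=\psi_S^{-1}\otimes(\C^S/\C)$, where
$\psi_S$ is the cotangent line at the new point. Blowing up $Z_S$ twists
$\psi_i$ by the exceptional divisor for $i\in S$, and leaves the other
$\psi_i$ unchanged.
\end{itemize}
Suppose that we have an input for each mass less than $k$. Let $\Phi_k$ be
the sum of the integrals of these inputs over all the spaces $Y_k$, taken
modulo mass-preserving permutations. We claim that $\Phi_k=\Phi_{k+1}$ for a
suitable input $c^{k}$ of mass $k$, which is regular at torsion points.

To define $c^k$, regard $\psi_S$ as a character of an auxiliary $\C^\times$
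with parameter $\psi\in G$, and put $P_S=\PP(V_S\oplus\C)$. Let $S$ run over
the isomorphism types of clusters, and set
\[
c^k_0(\psi)=\sum_S\Bigl(\chi\bigl([\Bl_0P_S/\operatorname{Aut}S]\bigr)
-\chi\bigl([P_S/\operatorname{Aut}S]\bigr)\Bigr).
\]
The integrands are the inputs at the points of $S$. Their cotangent lines are
$\psi_S$ on $P_S$, and $\psi_S$ twisted by the exceptional divisor on
$\Bl_0P_S$. Let $c^k_H$ be the version at $H$. These functions are regular at
torsion points by Lemma \ref{lem:regular}.

Fix an action of $\hG$ on the $n$ points, and push the integrand forward
along the map induced by $\pi$ on $\hG$-fixed loci. Consider first a single
orbit $o$ of clusters, with stabilizer $\widehat{G/H}$. A fixed point which
lies on one $Z_S$ with $S\in o$ lies on $Z_o=\bigcap_{S\in o}Z_S$. Away from
$Z_o^{\hG}$ the tangent bundles and cotangent lines before and after blowing
up are canonically identified. So the push-forward differs from the integrand
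on $Y_{k+1}^{\hG}$ by a class supported on $Z_o^{\hG}$. By the Thom
isomorphism, this class is determined by its integral over the fibres of a
tubular neighbourhood. There the blow-up is
$\prod_{S\in o}\Bl_0V_S\to\prod_{S\in o}V_S$. We may replace $V_S$ by $P_S$,
since the contributions at infinity cancel. By Lemma \ref{lem:orbit}, the
fibre integral is then the term of $c^k_H(\psi_S)$ given by the action of
$\widehat{G/H}$ on $S$.

Taking fixed loci preserves fibre products and transversality, so the
push-forwards for different orbits multiply. The full push-forward is
therefore a sum over $\hG$-invariant collections of pairwise disjoint
clusters. Each term is the integrand on the space $Y_{k+1}$ in which those
clusters have become points of mass $k$, carrying the terms of $c^k$ just
described. Now sum over all actions of $\hG$. A $\hG$-set of clusters is the
same as a $\hG$-set of new points together with, for each orbit, a cluster
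with an action of the stabilizer. This equivalence preserves automorphism
groups, and the claim follows.

Start with \eqref{eq:FM} and with $c^1=\ell$ in mass one. Then $c^k_H$ has
degree at least $k|H|$, so $c=\sum_kc^k$ converges. Letting $k\to\infty$ and
using Lemma \ref{lem:orbit} once more, we get
\[
J^{\pt}(\ell)=\sum_{n\ge0}\chi\bigl([\A^n/S_n];c^{(n)}\bigr)
=\exp\Bigl(\sum_H\frac{c_H(-z)}{|H|\,\theta_H(z)}\Bigr).
\]
The version at $H$ of this identity involves the same functions $c_{H'}$.
\end{proof}

\subsection{Localization}
Let $C\in\LL_+$ be the class of the invariant curve joining $\sigma$ to
$\sigma'$, and let $j$ be the ray in $\sigma\setminus\sigma'$. For $k\ge1$
and $a\in G$ with $u_j(\sigma)+ka=0$, put
\begin{equation}\label{eq:edge}
e(C,k,a)=\frac{1}{k\,\theta'(0)}\sideset{}{'}\prod_{i}
\frac{\prod_{l\le0}\theta(u_i(\sigma)+la)}{\prod_{l\le kC_i}\theta(u_i(\sigma)+la)}.
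\end{equation}
The prime omits the only vanishing factor, the one with $i=j$ and $l=k$.
Given $\sigma$, the point $a$ determines $C$ and $k$, because $\lambda$ is
very general. We say that series $f_\sigma\in\cK\hot R$ \emph{satisfy the
recursion} if the non-torsion poles of $f_\sigma$ in $\Gamma$ are simple, lie
among these points $a$, and satisfy
\begin{equation}\label{eq:recursion}
\Res_{z=a}f_\sigma=Q^{kC}\,e(C,k,a)\,f_{\sigma'}(a).
\end{equation}

\begin{theorem}\label{thm:char}
A family $f_{H,\sigma}\in1+\cK_H\hot R_{\ge|H|}$ equals $J(t)$ for some input
$t$ if and only if
\begin{itemize}
\item[(a)] for each $H$, it satisfies the version at $H$ of the recursion;
\item[(b)] for each $\sigma$, it is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
A $T$-fixed stable map consists of curves contracted to fixed points and of
multiple covers of invariant curves. Let $\ell_{0,\sigma}(-z)$ be the sum of
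$t_{0,\sigma}(-z)$ and of the terms of \eqref{eq:J} in which the point $0$
lies on a multiple cover. Let $\ell_{H,\sigma}$ be the version at $H$.

Consider a $k$-fold cover $g$ of $C$. A lift of $\lambda$ to its stabilizer
is a choice of the cotangent weight $a$ at the end over $\sigma$, subject to
$u_j(\sigma)+ka=0$. Each lift has $k$ automorphisms. The weights of
$H^\bullet(g^*\cO(D_i))$ are $u_i(\sigma)+la$, for $0\le l\le kC_i$ in $H^0$
and for $kC_i<l<0$ in $H^1$. Use the Euler sequence, and remove the scaling
automorphism of the two-pointed cover. Together with the prefactor
$\prod_{i\in\sigma}\theta(u_i(\sigma))$ in \eqref{eq:J}, the cover then
contributes $Q^{kC}\theta'(0)e(C,k,a)/\theta(z-a)$.

The other end of the cover has tangent weight $a$. It is unmarked, marked or
a node. These cases contribute the three terms of \eqref{eq:J} for $\sigma'$,
evaluated at $z=a$. Therefore
\[
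\ell_{0,\sigma}(-z)=t_{0,\sigma}(-z)+\sum_{C,k,a}Q^{kC}\,
\frac{\theta'(0)\,e(C,k,a)}{\theta(z-a)}\;\theta(a)J_{\sigma'}(a).
\]
This series is regular at torsion points.

In the remaining terms the point $0$ lies on a contracted stable curve. Each
of its other special points is a marked point or a node leading to a multiple
cover. Smoothing such a node contributes $1/\theta(-\psi-a)$, where $\psi$ is
the cotangent line of the contracted curve. By Lemma \ref{lem:orbit}, an
orbit of special points with stabilizer $\widehat{G/H}$ thus contributes
$\ell_{H,\sigma}(\psi)$. The deformations of the constant map cancel the
prefactor in \eqref{eq:J}. We conclude that
$J_\sigma=J^{\pt}(\ell_\sigma)$. This gives (b) by Proposition
\ref{pro:point}. It also gives (a), since the terms with $0$ on a contracted
curve have poles in $\Gamma$ only at torsion points.

Conversely, suppose that $f$ satisfies (a) and (b). Define $t$ by
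\eqref{eq:input} with $f$ in place of $J$, and suppose that $f\ne J(t)$. Take
the lowest degree in which they differ, and then a subgroup $H$ of maximal
order for which they differ in that degree. Let $\delta_\sigma$ be the
difference in that degree. By (a), it has no non-torsion poles in $\Gamma/H$.
It is also the difference of the logarithms in that degree. By (b) and the
maximality of $H$, it is regular at non-zero torsion points and has at most
a simple pole at $0$. Hence
$\theta_H\delta_\sigma=[\theta_H\delta_\sigma]_+$. This vanishes by the
choice of $t$, a contradiction.
\end{proof}

\section{The mirror theorem}

Let $\tau=(\tau_H)$ with $\tau_H\in\cA_H\hot R_{\ge|H|}$. Write
\[
\Box_d(u,z)=\prod_{i=1}^m
\frac{\prod_{k\le 0}\theta(u_i+kz)}{\prod_{k\le d_i}\theta(u_i+kz)},
\qquad
W(u,z)=\sum_H\frac{\tau_H(u,z)}{|H|\,\theta_H(z)},
\]
and set
\[
I_\sigma(z)=\sum_{d\in\LL}Q^d\,\Box_d(u(\sigma),z)\,e^{W(u(\sigma)+dz,z)}.
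\]
Only classes with $d_i\ge0$ for all $i\notin\sigma$ contribute, so
$I_\sigma\in\cK\hot R$. Let $I(\tau)$ be the family of all the versions
$I_{H,\sigma}$.

\begin{theorem}\label{thm:mirror}
We have $I(\tau)=J(t)$, where
\begin{equation}\label{eq:mirrormap}
t_{H,\sigma}(-z)=[\theta_HI_{H,\sigma}]_+-\theta_H .
\end{equation}
Every input $t$ is obtained from some $\tau$.
\end{theorem}

\begin{proposition}\label{pro:I}
For each $\sigma$, the family $(I_{H,\sigma})_H$ is admissible.
\end{proposition}

\begin{proof}
We may replace the Novikov variables occurring in $\tau$ by independent
variables and specialize at the end. Let $D_i$ be the derivation with
$D_iQ^d=d_iQ^d$, and write $u=u(\sigma)$. We use the following fact twice.
If $F(x,z)$ is a power series, then
\begin{equation}\label{eq:sum}
z\sum_{k=1}^{n}F(kz,z)\quad\text{is a power series in $nz$ and $z$.}
\end{equation}
This holds because $\sum_{k=1}^nk^j$ is a polynomial in $n$ of degree $j+1$.
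It remains true for $n<0$, if $\sum_{k=1}^n$ is read as $-\sum_{k=n+1}^0$.

\emph{The point $z=0$.} Apply \eqref{eq:sum} to
$\log(\theta(u_i+x)/\theta(u_i))$ for $i\in\sigma$, and to
$\log(\theta(x)/\theta'(0)x)$ for $i\notin\sigma$. This gives
\[
I_\sigma=e^{P(zD,z)/z}\exp\Bigl(\sum_{i\notin\sigma}q_i/z\Bigr).
\]
Here $q_i$ is a constant multiple of the Novikov variable dual to $d_i$. The
power series $P$ has coefficients in $R$ which do not involve $Q$, and its
terms of order less than two have coefficients of positive degree.

Replace $P$ by $sP$ and write the result as $e^{S/z}$. Then
\[
\partial_sS=e^{-S/z}P(zD,z)e^{S/z}=P(zD+DS,z)\cdot1 .
\]
Since $S|_{s=0}$ is regular at $z=0$, induction on the power of $s$ shows that
$S$ is regular. The coefficient in $S$ of a given power of $z$, in a given
degree, is a polynomial in $s$. We may therefore put $s=1$. Thus
$\log I_\sigma$ has at most a simple pole at $0$.

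\emph{A point $\zeta$ of order $r>1$.} Put $H=\langle\zeta\rangle$ and
$z=\zeta+\epsilon$. Write $d=rd'+\rho$ with $0\le\rho_i<r$ for
$i\notin\sigma$. Then
\[
\prod_{k=1}^{d_i}\theta(u_i+kz)=
\prod_{j=1}^{d'_i}\prod_{s=0}^{r-1}\theta\bigl(u_i-s\zeta+(jr-s)\epsilon\bigr)
\cdot\prod_{k=1}^{\rho_i}\theta\bigl(u_i+k\zeta+(rd'_i+k)\epsilon\bigr).
\]
The last product is an invertible power series in $\epsilon d'$ and
$\epsilon$. Compare the double product with
\[
\prod_{j=1}^{d_i'}\theta_H(u_i+jr\epsilon)
=\prod_{j=1}^{d'_i}\prod_{s=0}^{r-1}\theta(u_i-s\zeta+jr\epsilon).
\]
The factors with $s=0$ agree. For $s\neq0$ we have $\theta(u_i-s\zeta)\ne0$,
so the logarithm of the ratio of the two factors is $\epsilon$ times a power
series in $j\epsilon$ and $\epsilon$. By \eqref{eq:sum}, the ratio of the two
double products is an invertible power series in $\epsilon d'$ and $\epsilon$.

Now consider the exponent $W$. A term indexed by $H'\not\ni\zeta$ is a power
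series in $\epsilon d'$ and $\epsilon$. For $H'\ni\zeta$, subtract the
corresponding term for $I_{H,\sigma}(r\epsilon)$ at $d'$. The difference is
\[
\frac{\tau_{H'}(u+r\epsilon d'+\epsilon\rho,\epsilon)}{|H'|\,\theta_{H'}(\epsilon)}
-\frac{\tau_{H'}(u+r\epsilon d',r\epsilon)}{[H':H]\,\theta_{H'}(r\epsilon)} .
\]
The poles cancel because $|H'|=r[H':H]$. So this too is a power series in
$\epsilon d'$ and $\epsilon$.

Summing over $d'$ and $\rho$, we find power series $P_\rho$ such that
\[
I_\sigma(\zeta+\epsilon)=\sum_\rho Q^\rho\,P_\rho(\epsilon D,\epsilon)\,
I_{H,\sigma}(r\epsilon).
\]
By the first step, $\epsilon\log I_{H,\sigma}(r\epsilon)$ is regular. Hence
$I_\sigma(\zeta+\epsilon)/I_{H,\sigma}(r\epsilon)$ is regular at
$\epsilon=0$. Its term of degree zero is $1$, so its logarithm is regular as
well. This is the required statement at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
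We check the recursion. A non-torsion pole of $I_\sigma$ in $\Gamma$ comes
from a single factor $\theta(u_j(\sigma)+kz)$ with $j\in\sigma$ and $k\ge1$.
At such a point $z=a$ we have $u(\sigma')=u(\sigma)+kCa$. Write $d=kC+d'$ and
use
\[
\Box_{kC+d'}(u,z)=\Box_{kC}(u,z)\,\Box_{d'}(u+kCz,z).
\]
The first factor on the right has residue $e(C,k,a)$ at $a$. The second is
regular there, with value $\Box_{d'}(u(\sigma'),a)$. The exponentials agree,
since $u(\sigma)+da=u(\sigma')+d'a$. This proves \eqref{eq:recursion}. By
Proposition \ref{pro:I} and Theorem \ref{thm:char} we have $I(\tau)=J(t)$,
and \eqref{eq:input} gives \eqref{eq:mirrormap}.

For the last statement, add to $\tau_H$ a homogeneous term $\varphi$. In the
degree of $\varphi$, this changes $t_{H,\sigma}(-z)$ by $\varphi(u(\sigma),z)$
and affects only those $t_{H'}$ with $H'\subset H$. It changes nothing in
lower degrees. The points $u(\sigma)$ are distinct modulo $H$, so the
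functions $\varphi(u(\sigma),z)$ can be prescribed arbitrarily. We can
therefore reach any $t$, working upwards in degree and, within each degree,
downwards in $|H|$.
\end{proof}

\begin{example}
Let $X=\PP^n$ and $t=0$. In degree one the equation \eqref{eq:mirrormap}
removes the regular part of $\theta I$. So the coefficient of $Q$ in
$\theta J$ is
\[
\Bigl[\frac{\theta(z)}{\prod_{i}\theta(u_i+z)}\Bigr]_- .
\]
For $n=1$, at a fixed point with tangent weight $w$, this is $1/\theta(z+w)$.
It agrees with \eqref{eq:J}, as $X_{0,1,1}=\PP^1$ and $\psi_0$ has weight $-w$.
\end{example}

\section{The quantum module and its spectrum}

In this section $\tau$ depends on the variables $y$ but not on $Q$, and $t$
is given by \eqref{eq:mirrormap}. The \emph{quantum module} $\cT$ is the
space of first-order variations of $(\theta J_\sigma)_\sigma$ as $t_0$ varies
and the other $t_H$ are fixed. For $G=\C$ it is the tangent space to the
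Givental cone. A function $\varphi\in\cA$ acts on $(\cK\hot R)^{X^T}$ by
\[
\varphi(\hu,z)\cdot Q^d=\varphi(u(\sigma)+dz,z)\,Q^d
\qquad\text{in the component $\sigma$.}
\]
These are differential operators when $G=\C$ and $\varphi$ is a polynomial.
They are difference operators when $G=\C^\times$ and $\varphi$ is a Laurent
polynomial. Put
\[
w(u)=\sum_H\frac{\tau_H(u,0)}{|H|\,\theta_H'(0)} .
\]
A \emph{Bethe root} is a formal deformation $p$ over $R$ of one of the points
$u(\sigma)\in G^m$, such that $\sum_ib_i\otimes p_i=\lambda$ and
\begin{equation}\label{eq:Bethe}
\prod_{d_i>0}\theta(p_i)^{d_i}=Q^d\,e^{\partial_dw(p)}
\prod_{d_i<0}\theta(p_i)^{-d_i}\qquad\text{for all }d\in\LL_+.
\end{equation}
Here $\partial_d$ is the derivative in the direction $d$. For $G=\C$ and
$\tau=0$ these are the critical point equations of Givental's equivariant
Landau--Ginzburg potential.

\begin{theorem}\label{thm:module}
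\begin{enumerate}
\item The module $\cT$ is free over $\cO\hot R$ of rank $\dim H^*(X)$. It is
stable under the operators $\varphi(\hu,z)$, and the series
$\varphi(\hu,z)I$ span it.
\item For $d\in\LL_+$ we have
\[
\prod_{d_i>0}\prod_{k=0}^{d_i-1}\theta(\hu_i-kz)\,I
=Q^d\,e^{W(\hu+dz,z)-W(\hu,z)}
\prod_{d_i<0}\prod_{k=0}^{-d_i-1}\theta(\hu_i-kz)\,I .
\]
\item There is a unique Bethe root $p(\sigma)$ deforming each $u(\sigma)$.
On the fibre of $\cT$ at $z=0$, the operators $\varphi(\hu)$ are $R$-linear
and simultaneously diagonalizable, with eigenvalues $\varphi(p(\sigma))$.
They generate the ring of $R$-valued functions on the set of Bethe roots.
\item Let $\zeta$ be a torsion point and let $H=\langle\zeta\rangle$. On the
fibre of $\cT$ at $z=\zeta$, the same statements hold for functions $\varphi$
pulled back from $(G/H)^m$, with the version at $H$ of the Bethe roots.
\end{enumerate}
\end{theorem}

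\begin{proof}
(1) Vary $\tau_0$ by $\varphi$. This fixes $t_H$ for $H\ne0$ and varies
$\theta I$ by $\varphi(\hu,z)I$. Choose functions $\varphi_\sigma(u)$ with
$\varphi_\sigma(u(\sigma'))=\delta_{\sigma\sigma'}$. For
$g_\sigma\in\cO\hot R$, the variation $\sum g_\sigma\varphi_\sigma$ changes
$t_{0,\sigma}(-z)$ by $g_\sigma$ plus terms of higher degree. So every
variation of $t_0$ is obtained exactly once in this way, and the series
$\varphi_\sigma(\hu)I$ form a basis of $\cT$. Stability follows from
$\varphi(\hu,z)Q^d=Q^d\varphi(\hu+dz,z)$.

(2) This follows by comparing the coefficients of $Q^{e+d}$ for each $e\in\LL$.

(3) Let $U_\sigma=\Res_{z=0}\log I_\sigma$ and put
$p(\sigma)=u(\sigma)+DU_\sigma$. By Proposition \ref{pro:I}, $I_\sigma$ is
$e^{U_\sigma/z}$ times a series which is regular and invertible at $0$.
Hence $f\mapsto((f_\sigma/I_\sigma)|_{z=0})_\sigma$ is defined on $\cT$, and
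it turns $\varphi(\hu)$ into multiplication by $\varphi(p(\sigma))$. It sends
the basis in (1) to a basis of $R^{X^T}$, so it identifies the fibre of $\cT$
with $R^{X^T}$.

Applying this map to (2) gives \eqref{eq:Bethe}. For uniqueness, let $d$ run
over the basis of $\LL$ dual to the co-ordinates $d_i$, $i\notin\sigma$. Then
\eqref{eq:Bethe} expresses $\theta(p_i)$, for $i\notin\sigma$, as $Q^d$ times
a function of $p$ which is regular at $u(\sigma)$. This determines $p$ degree
by degree.

(4) Differentiating the admissibility condition with respect to $\tau_0$
shows that $f_\sigma/I_\sigma$ is regular at $\zeta$ for $f\in\cT$.
Evaluation at $\zeta$ again identifies the fibre with $R^{X^T}$. If $\varphi$
comes from $(G/H)^m$, then at $z=\zeta+\epsilon$ it acts as
$\varphi(u(\sigma)+\epsilon D)$. Its eigenvalue is therefore
\[
\varphi\Bigl(u(\sigma)+D\Res_{z=\zeta}\log I_\sigma\Bigr)
=\varphi\Bigl(u(\sigma)+\frac{D}{|H|}\Res_{z=0}\log I_{H,\sigma}\Bigr).
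\]
The version at $H$ of $D$ is $D/|H|$, so the argument of $\varphi$ is the
version at $H$ of $p(\sigma)$.
\end{proof}

\section{Integrality}

Let $E$ be the Morava $E$-theory of the Honda formal group of height $h$.
We use the following facts.
\begin{itemize}
\item[(i)] A continuous homomorphism $\rho\colon E^0\to\cO_{\C_p}$ gives a
group $G$, and each quotient $G/H$ comes from another such homomorphism
$\rho_H$. Ando \cite{Ando} constructed a co-ordinate $\theta$ over $E^0$ for
which $\theta_H$ is always the image of $\theta$ under $\rho_H$. Thus a power
series $x$ over $E^0$ defines a function $x_H$ on a power of $G/H$, for each
$H$.
\item[(ii)] The total power operation $P_n(x)$ has character
$\prod x_H$, where the product is over the orbits of $\hG$ on
$\{1,\dots,n\}$ \cite{Ando,Ganter}.
\item[(iii)] The $K(h)$-local transfer $\int_{BS_n}\colon E^0(BS_n)\to E^0$ is
given on characters by summing over all homomorphisms $\hG\to S_n$ and
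dividing by $n!$ \cite{Strickland,Ganter}.
\end{itemize}
Power series in $u_i$ and $z$ will mean power series in $\theta(u_i)$ and
$\theta(z)$. The complete local ring $B=E^0(X\times_TET)$ is a quotient of
$E^0[\![u]\!]$.

\begin{theorem}\label{thm:integral}
Let $\alpha_0,\dots,\alpha_n\in B[\![z]\!]$ and $d\in\LL_+$. There is an
element of $E^0(BT)$ whose value at every $\rho$ and every very general
$\lambda$ is
\[
\chi\Bigl(X_{0,1+n,d};\prod_{i=0}^n(\ev_i^*\alpha_i)(\psi_i)\Bigr).
\]
\end{theorem}

\begin{proof}
For a series $x$ in $Q$ and $y_1,\dots,y_n$, define $x_H$ as in (i), raising
$Q$ and the $y_i$ to the power $|H|$. Let $B'$ be obtained from $B[\![z]\!]$
by inverting $\theta(kz)$ and $\theta(u_i+kz)$ for all $k\ge1$.

We first show that $I(\tau)$ has coefficients in $B'$ if $\tau$ has
coefficients in $E^0[\![u,z]\!]$. The exponential is multiplicative in
$\tau$, so it suffices to treat $\tau=\mu x$, where $\mu$ is a monomial in
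$Q$ and $y$. Let $L$ be the line bundle with Euler class $\theta(z)$. By (ii),
(iii) and Lemma \ref{lem:orbit},
\[
\exp\Bigl(\sum_H\frac{\mu^{|H|}x_H}{|H|\,\theta_H(z)}\Bigr)
=\sum_{l\ge0}\mu^l\int_{BS_l}\frac{P_l(x)}{e(L\otimes\C^l)},
\]
where $e$ denotes the Euler class. Suitable powers of the elementary
symmetric functions define an equivariant map
$L\otimes\C^l\to(L^{l!})^{\oplus l}$ which vanishes only at the origin. Hence
$e(L\otimes\C^l)$ divides $\theta(l!\,z)^l$ in $E^0(BS_l)[\![z]\!]$. So the
coefficients of the exponential have only the allowed denominators.

Since the height is finite, each inverted element is a unit times a
distinguished polynomial in $\theta(z)$. Also $\theta'(0)\,dw$ is a unit times
$d\theta(w)$, and $\theta(z-w)$ is a unit times $\theta(z)-\theta(w)$. By
Weierstrass division, the sum of the residues of $\theta'(0)f(z)\,dz$ lies in
$B$ for $f\in B'$. For the same reason, \eqref{eq:polar} defines a projection
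$[\,\cdot\,]_+\colon B'\to B[\![z]\!]$. It commutes with every $\rho_H$.

Now put $t=\sum_{i=1}^ny_i\alpha_i$. The equation
$[\theta I(\tau)]_+=\theta+t(-z)$ has the form
\[
\tau|_X=t(-z)+\text{terms determined by the coefficients of $\tau$ of lower
degree}.
\]
We can therefore solve it recursively for $\tau$ with coefficients in
$E^0[\![u,z]\!]$. Applying $\rho_H$ and raising $Q$ and $y$ to the power $|H|$
gives \eqref{eq:mirrormap} for every $H$. By Theorem \ref{thm:mirror}, $J(t)$
has coefficients in $B'$.

Take the coefficient of $Q^dy_1\cdots y_n$ in $\theta J(t)$. No $t_H$ with
$H\neq0$ contributes to it, so it is the generating function for the
invariants of $X_{0,1+n,d}$ with insertions $\alpha_1,\dots,\alpha_n$.
Multiply by $\theta'(0)\alpha_0$ and sum the residues. This gives an element
of $B$. By the fixed point formula, its push-forward to $E^0(BT)$ is the
required invariant.
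\end{proof}

Reducing modulo the maximal ideal of $E^0$, we obtain invariants of $X$ in
Morava $K$-theory. The recursion in the proof computes each of them.

\end{document}
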